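\documentclass[leqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\title[Self-affine sets with arbitrary digits]{Interior points of self-affine sets with arbitrary digits, and of their sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

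\begin{document}

\begin{abstract}
We prove a determinant criterion for interior points that applies to every
homogeneous self-affine set. Let $A\subset\R^d$ be the attractor of finitely
many contractions $x\mapsto Mx+a$, and suppose that $A$ lies in no
hyperplane. Then $A$ has non-empty interior whenever $\abs{\det M}>8/9$. The
constant depends neither on the dimension nor on the number or position of
the digits, and $M$ need not have a cyclic vector. More generally, the sum of
$n$ copies of $A$ has non-empty interior whenever
$\abs{\det M}>4(n+1)/(n+2)^2$. For every $n$, this threshold is within a
factor $4$ of the best possible one.

The main ingredient is an additional coordinate that counts the digits being
used. It produces convex subsets of a union of many translates of a convex
set, in a way compatible with Minkowski addition. Log-concavity shows that
these subsets can gain a fixed proportion of volume, and a separation
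argument converts this gain into a convex set covered by its own images.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Expansions in non-integer bases give the simplest examples of self-similar
sets with overlaps. Fix $0<\lambda<1$ and consider the sums
$\sum_{k\geqslant0}a_k\lambda^k$ with $a_k\in\{0,1\}$. They form a null set
when $\lambda<1/2$. When $\lambda\geqslant1/2$, the greedy algorithm shows
that they fill an interval; see R\'enyi~\cite{Renyi}. Thus a single number,
the factor by which length is contracted, decides whether there are interior
points. We ask how much of this survives when $\lambda$ is replaced by a
matrix and $\{0,1\}$ by any finite set of vectors.

\begin{definition}\label{def:attractor}
Let $M$ be an invertible real $d\times d$ matrix whose eigenvalues have
modulus less than $1$, and let $D\subset\R^d$ be a non-empty finite set of
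\emph{digits}. The associated \emph{homogeneous self-affine set} is
\[
A=A(M,D):=\Bigl\{\sum_{k\geqslant0}M^ka_k:\ a_k\in D\Bigr\}.
\]
It is the attractor of the maps $x\mapsto Mx+a$, $a\in D$. We call $(M,D)$
\emph{non-degenerate} if $A$ is contained in no affine hyperplane.
\end{definition}

The case studied most is that of two digits. Non-degeneracy then means that
their difference $u$ is \emph{cyclic}, that is, the vectors $M^ku$ span
$\R^d$. Interior points in the plane were obtained by G\"unt\"urk
\cite{Gunturk}, by Dajani, Jiang, and Kempton~\cite{DJK}, and by Hare and
Sidorov~\cite{HS2D}. The following result covers all dimensions.

\begin{theorem}[Hare and Sidorov {\cite[Theorem~1.1]{HS}}]\label{thm:HS}
If $u$ is cyclic for $M$ and $\abs{\det M}\geqslant2^{-1/d}$, then
$A(M,\{-u,u\})$ has non-empty interior.
\end{theorem}

Hare and Sidorov ask whether $2^{-1/d}$ can be replaced by a constant that
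does not depend on $d$ \cite[Remark~1.2]{HS}. They also state their theorem
for non-degenerate systems with any number of maps
\cite[Corollary~1.3]{HS}. The argument given for this extension keeps only
two of the maps, so it applies when some difference of two digits is cyclic.
The next example describes the systems that escape such a reduction.

\begin{example}\label{ex:blocks}
Let $M$ be block diagonal, with blocks $M_1,\ldots,M_N$. Let $u_j$ be a
vector in the $j$th block that is cyclic for $M_j$, and take
$D=\{0,u_1,\ldots,u_N\}$. Then $(M,D)$ is non-degenerate, and $A$ consists of
the points
\[
\Bigl(\sum_{k\in S_1}M_1^ku_1,\ \ldots,\ \sum_{k\in S_N}M_N^ku_N\Bigr),
\]
where $S_1,\ldots,S_N$ are \emph{pairwise disjoint} sets of non-negative
integers. If $N\geqslant3$, every pair of digits generates a set lying in a
hyperplane. Here $N$ separate expansions compete for the same positions.
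Giving each of them one residue class modulo $N$ would replace $M_j$ by
$M_j^N$, which has a smaller determinant and may have no cyclic vector.
\end{example}

Our main result needs no assumption on the digits other than
non-degeneracy, which is clearly necessary.

\begin{theorem}\label{thm:main}
Let $(M,D)$ be non-degenerate, and suppose that
\[
\abs{\det M}>\frac89.
\]
Then $A(M,D)$ has non-empty interior, and it is the closure of its interior.
\end{theorem}

This answers the question of Hare and Sidorov for the entire class of
non-degenerate systems in their corollary, with one constant for all
dimensions and all digit sets. Notice that $8/9<2^{-1/d}$ for
$d\geqslant6$. For $d\leqslant5$ and a cyclic difference of digits,
Theorem~\ref{thm:HS} gives the better constant.

Theorem~\ref{thm:main} is the first member of a family of statements that
covers every value of the determinant. Write $A_n:=A+\cdots+A$ for the sum of
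$n$ copies of $A$, and put
\begin{equation}\label{eq:cn}
c_n:=\frac{4(n+1)}{(n+2)^2}\qquad(n\geqslant1).
\end{equation}

\begin{theorem}\label{thm:sums}
Let $(M,D)$ be non-degenerate and let $n\geqslant1$. If $\abs{\det M}>c_n$,
then $A_n$ has non-empty interior and is the closure of its interior. In
particular, this holds whenever
\[
(n+3)\abs{\det M}\geqslant4.
\]
On the other hand, if $D$ has two elements and $(n+1)\abs{\det M}<1$, then
$A_n$ has Lebesgue measure zero.
\end{theorem}

These theorems complement two other lines of work. Feng and Feng~\cite{FF}
give conditions on the linear parts under which a self-affine set has
interior points for almost every choice of translations. They allow
different linear parts and strong contraction, whereas
Theorem~\ref{thm:main} concerns every non-degenerate choice of translations.
Feng and Wu~\cite{FW} prove, for several classes of self-affine sets lying in
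no hyperplane, that a sum of sufficiently many copies has interior points.
These classes include the systems with commuting linear parts. For
homogeneous systems, Theorem~\ref{thm:sums} bounds the number of copies in
terms of the determinant alone, with the optimal order of magnitude.

\subsection*{Strategy of the proof}

We look for a convex set $K$ that is covered by the sets $MK+a$, $a\in D$.
The determinant controls the volume of $MK$, but it says almost nothing about
its shape. The proof therefore passes through three steps:
\[
\begin{aligned}
\text{a gain of volume for every convex set}
&\Longrightarrow\text{no obstruction linear in support functions}\\
&\Longrightarrow\text{a convex set covered by its images}\\
&\Longrightarrow\text{interior points}.
\end{aligned}
\]
The middle implication is the Hahn--Banach theorem. To apply it, we need a
family of coverings that is closed under Minkowski addition. This is where
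several digits cause a difficulty: the sum of a covering that uses $u_1$ and
a covering that uses $u_2$ may require the translation $u_1+u_2$, which is
not a digit.

We resolve this by lifting each nonzero digit $u_j$ to the vector $(u_j,1)$.
In the lifted space we allow every non-negative integer multiple of these
vectors, one direction after another. The last coordinate records how many
digits have been used, so a section at a suitable height enforces the
original restriction. For an exponential weight in the last coordinate, none
of the directions causes a loss of mass. This is why the number of digits
does not appear in the result.

The operation performed in each direction is a one-sided, unbounded variant
of a transform introduced by Banaszczyk~\cite{Banaszczyk} for vector
balancing: short chords are deleted and long chords are extended. Adding a
coordinate and cutting at a mean height are ideas that also occur in the
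proof of the Koml\'os conjecture by Guo, Fang, and Lu~\cite{GFL}; see also
Karingula and Lovett~\cite{KL}. We do not use the theorems of these papers.
Our external inputs are the Hahn--Banach, Riesz representation, and Brouwer
fixed point theorems, together with Pr\'ekopa's theorem that every marginal
of a log-concave function is log-concave~\cite{Prekopa}.

Section~\ref{sec:covering} reduces the problem to a covering statement.
Section~\ref{sec:ray} constructs the family of coverings and states the
required volume estimate as Theorem~\ref{thm:volume}.
Section~\ref{sec:separation} derives the covering statement from this
estimate, and Section~\ref{sec:consequences} proves the main theorems and two
consequences. The volume estimate is proved in Section~\ref{sec:volume}.
Section~\ref{sec:outlook} lists some remaining questions.

\section{Digits, sums, and covering domains}\label{sec:covering}

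In this section we normalize the digits and formulate the geometric statement
from which the main theorems follow. We write $\N_0=\{0,1,2,\ldots\}$. A
\emph{convex domain} is a non-empty bounded open convex subset of a Euclidean
space.

\subsection{Normalization of the digits}

Translating $D$ translates $A$ and each $A_n$. We may therefore assume that
\[
D=\{0,u_1,\ldots,u_N\}.
\]
Then $A$ contains $0$ and all the vectors $M^ku_j$, and it lies in their
span. Hence $(M,D)$ is non-degenerate exactly when no proper $M$-invariant
subspace contains $u_1,\ldots,u_N$.

Fix $n\geqslant1$ for the rest of the paper. The sum of $n$ copies of $D$ is
\begin{equation}\label{eq:Dn}
D_n=\Bigl\{\sum_{j=1}^Ne_ju_j:\ e_j\in\N_0,\ \sum_{j=1}^Ne_j\leqslant n\Bigr\},
\end{equation}
and adding series term by term gives $A_n=A(M,D_n)$.

\subsection{The covering criterion}

Since the spectral radius of $M$ is less than $1$, there is a norm on $\R^d$
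for which $M$ is a contraction. The following standard observation therefore
applies to our maps.

\begin{lemma}\label{lem:criterion}
Let $f_1,\ldots,f_r$ be contractions for a norm on $\R^d$, with attractor
$X$. If $K$ is bounded and $K\subset f_1(K)\cup\cdots\cup f_r(K)$, then
$K\subset X$.
\end{lemma}

\begin{proof}
We may assume that $K$ is non-empty. Let $\rho<1$ be a common Lipschitz
constant, and put $\delta:=\sup_{x\in K}\operatorname{dist}(x,X)<\infty$.
Since $f_i(X)\subset X$, the hypothesis gives $\delta\leqslant\rho\delta$.
Thus $\delta=0$, and $X$ is closed.
\end{proof}

We will verify this criterion with a convex domain, and with some room to
spare.

\begin{theorem}\label{thm:covering}
Let $(M,D)$ be non-degenerate and suppose that $\abs{\det M}>c_n$. Then there
is a convex domain $K\subset\R^d$ such that
\[
\overline K\subset MK+D_n.
\]
\end{theorem}

The proof is given in Section~\ref{sec:separation}. We first need a
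systematic way of finding convex sets inside a union of translates.

\section{The ray transform and admissible pairs}\label{sec:ray}

The construction of this section does not involve $M$. We will apply it both
in $\R^d$ and in a quotient of $\R^d$, where some digits may vanish. Thus $V$
denotes any Euclidean space of positive dimension, and $u_1,\ldots,u_N$ is
any list of vectors of $V$, with zeros and repetitions allowed. The set $D_n$
is still defined by~\eqref{eq:Dn}.

\subsection{The ray transform}

\begin{definition}
Let $E\subset V\times\R$ be open and convex, let $w\in V\times\R$ be nonzero,
and let $r>0$. The \emph{ray transform} of $E$ is
\[
T_{w,r}E:=\{p+\rho w:\ p\in E,\ p+rw\in E,\ \rho\geqslant0\}.
\]
\end{definition}

Measure the chords of $E$ parallel to $w$ in units of $w$. The transform
deletes the chords of length at most $r$ and prolongs the others to rays. The
result may be empty.

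\begin{lemma}\label{lem:ray}
The ray transform has the following properties.
\begin{enumerate}
\item The set $T_{w,r}E$ is open and convex, and
$T_{w,r}E\subset\bigcup_{e\in\N_0}(E+erw)$.
\item The map $E\mapsto T_{w,r}E$ preserves inclusions and increasing unions.
\item For open convex sets $E,E'$, a convex set $C$, and $r,r',\lambda>0$,
\[
T_{w,r}E+T_{w,r'}E'\subset T_{w,r+r'}(E+E'),\qquad
T_{w,r}E+C\subset T_{w,r}(E+C),
\]
and $\lambda T_{w,r}E=T_{w,\lambda r}(\lambda E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $T_{w,r}E$ is the sum of the open convex set $E\cap(E-rw)$ and a ray,
so it is open and convex. Let $z=p+\rho w$ be as in the definition, and put
$e:=\lfloor\rho/r\rfloor$. Then $z-erw$ lies on the segment $[p,p+rw]$, which
is contained in $E$. This proves~(1).

Membership in $T_{w,r}E$ is witnessed by two points of $E$, which gives~(2).
For the first inclusion in~(3), let $p,p+rw\in E$ and $p',p'+r'w\in E'$. Then
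$p+p'$ and $p+p'+(r+r')w$ belong to $E+E'$. The remaining assertions follow
by translating or dilating the two witnesses.
\end{proof}

\subsection{Admissible pairs}

We lift the digits by setting $w_j:=(u_j,1)$. For an open convex set
$L\subset V$ and $s>0$, define
\begin{equation}\label{eq:Ej}
E_0(L,s):=L\times(0,\infty),\qquad
E_j(L,s):=T_{w_j,s}E_{j-1}(L,s)\quad(1\leqslant j\leqslant N).
\end{equation}
We call the last coordinate of a point of $V\times\R$ its \emph{height}.

\begin{definition}
Let $L\subset V$ be a convex domain, and let $L'\subset V$ be non-empty,
compact, and convex. The pair $(L,L')$ is \emph{admissible with step} $s>0$
if
\[
L'\times\{b\}\subset E_N(L,s)
\qquad\text{for some }b\leqslant(n+1)s.
\]
It is \emph{admissible} if this holds for some step.
\end{definition}

\begin{example}
Take $V=\R$, $N=n=1$, $u_1=1$, and $L=(0,\ell)$. For $s<\ell$, the section of
$E_1(L,s)$ at height $2s$ is $(0,\ell+s)$, which is exactly $L\cup(L+s)$. For
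$s\geqslant\ell$, the two translates are disjoint and $E_1(L,s)$ is empty.
\end{example}

The next lemma shows that admissible pairs describe coverings and that they
form a convex cone.

\begin{lemma}\label{lem:admissible}
Let $(L,L')$ be admissible with step $s$.
\begin{enumerate}
\item One has $L'\subset L+sD_n$.
\item If $(\widetilde L,\widetilde L')$ is admissible, then so is
$(L+\widetilde L,L'+\widetilde L')$.
\item For $\lambda>0$ and every non-empty compact convex set $C\subset V$,
the pairs $(\lambda L,\lambda L')$ and $(L+C,L'+C)$ are admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in L'$. Applying Lemma~\ref{lem:ray}(1) $N$ times, we can write
\[
(x,b)=(x_0,y_0)+s\sum_{j=1}^Ne_j(u_j,1),
\qquad x_0\in L,\quad y_0>0,\quad e_j\in\N_0.
\]
Comparing heights gives $s\sum_je_j<b\leqslant(n+1)s$. Hence
$\sum_je_j\leqslant n$, and $x\in L+sD_n$.

For~(2), let $\widetilde s$ and $\widetilde b$ be the step and height of the
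second pair. Lemma~\ref{lem:ray} gives, by induction on $j$,
\[
E_j(L,s)+E_j(\widetilde L,\widetilde s)
\subset E_j(L+\widetilde L,s+\widetilde s).
\]
The sum of the pairs is therefore admissible with step $s+\widetilde s$ and
height $b+\widetilde b$. The same induction gives
$\lambda E_j(L,s)=E_j(\lambda L,\lambda s)$ and
$E_j(L,s)+(C\times\{0\})\subset E_j(L+C,s)$, which prove~(3).
\end{proof}

\subsection{The volume theorem}

Each of the $N$ transforms in~\eqref{eq:Ej} deletes part of the set to which
it is applied. Nevertheless, a suitable choice of step always produces a
definite gain.

\begin{theorem}\label{thm:volume}
Suppose that $u_1,\ldots,u_N\in V$ are not all zero. For every convex domain
$L\subset V$, there exist $s>0$ and $b\leqslant(n+1)s$ such that
\[
\vol\{x\in V:(x,b)\in E_N(L,s)\}\geqslant c_n^{-1}\vol(L).
\]
\end{theorem}

We defer the proof to Section~\ref{sec:volume}, which relies only on the
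present section. The next two sections use the theorem as stated.

\section{From volume to covering}\label{sec:separation}

Throughout this section, $(M,D)$ is non-degenerate and $\abs{\det M}>c_n$.
For a non-empty bounded convex set $C\subset\R^d$, let
\[
h_C(\xi):=\sup_{x\in C}\langle x,\xi\rangle\qquad(\xi\in\mathbb S^{d-1})
\]
be its support function. It is continuous, and it is additive under Minkowski
sums. Consider
\[
\mathcal C:=\{h_{K'}-h_K:\ (MK,K')\text{ is admissible in }\R^d\}
\subset C(\mathbb S^{d-1}).
\]
This set is non-empty by Theorem~\ref{thm:volume}. By
Lemma~\ref{lem:admissible}, it is closed under sums and positive multiples.

\begin{proposition}\label{prop:positive}
The cone $\mathcal C$ contains a strictly positive function.
\end{proposition}

We argue by contradiction. Suppose that $\mathcal C$ is disjoint from the
open convex cone of strictly positive functions. The Hahn--Banach theorem
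gives a nonzero continuous linear functional that is non-positive on
$\mathcal C$ and non-negative on positive functions. It is represented by a
nonzero finite positive measure $\nu$ on $\mathbb S^{d-1}$. Writing
$I(C):=\int h_C\,d\nu$, we obtain
\begin{equation}\label{eq:obstruction}
I(K')\leqslant I(K)\qquad\text{whenever $(MK,K')$ is admissible.}
\end{equation}

\subsection{The separating measure}

The measure $\nu$ may be concentrated on a subspace. We first show that this
subspace corresponds to a quotient on which $M$ acts. Put
\[
\|y\|_\nu:=\int\abs{\langle y,\xi\rangle}\,d\nu(\xi)=I([-y,y]),
\qquad
Y:=\{y\in\R^d:\|y\|_\nu=0\}.
\]

\begin{lemma}\label{lem:measure}
The functional $I$ is invariant under translations. Moreover, $Y$ is a proper
subspace of $\R^d$, one has $MY=Y$, and $\nu$ is supported on $Y^\perp$.
\end{lemma}

\begin{proof}
Fix an admissible pair $(MK,K')$ and a non-empty compact convex set $C$. For
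$\lambda>0$, the pair $(M(K+\lambda C),K'+\lambda MC)$ is admissible by
Lemma~\ref{lem:admissible}(3). Apply~\eqref{eq:obstruction}, divide by
$\lambda$, and let $\lambda\to\infty$. This gives
\begin{equation}\label{eq:MC}
I(MC)\leqslant I(C).
\end{equation}
Taking $C=\{y\}$ and $C=\{-y\}$ shows that $My-y$ is orthogonal to
$\int\xi\,d\nu$ for every $y$. Since $1$ is not an eigenvalue of $M$, we get
$\int\xi\,d\nu=0$. Thus $I$ is invariant under translations.

Taking $C=[-y,y]$ in~\eqref{eq:MC} gives $\|My\|_\nu\leqslant\|y\|_\nu$.
Hence $MY\subset Y$, with equality because $M$ is invertible. Finally,
$\nu$-almost every $\xi$ is orthogonal to each vector in a basis of $Y$. So
$\nu$ is supported on $Y^\perp$, and $Y\neq\R^d$ because $\nu\neq0$.
\end{proof}

Let $V:=Y^\perp$, let $p:=\dim V\geqslant1$, and let $\pi$ be the orthogonal
projection onto $V$. The map $M_V:=\pi M|_V$ satisfies $\pi M=M_V\pi$. Its
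eigenvalues are obtained from those of $M$ by removing the eigenvalues of
$M|_Y$, so
\begin{equation}\label{eq:quotient}
\abs{\det M_V}\geqslant\abs{\det M}.
\end{equation}
By non-degeneracy, the vectors $\pi u_1,\ldots,\pi u_N$ are not all zero.
Also $I(C)=I(\pi C)$ for every non-empty bounded convex set $C$.

\subsection{A nearly extremal domain}

We now test~\eqref{eq:obstruction} on a domain for which $I$ is almost as
small as its volume permits. In the following proof, $\vol$ denotes volume in
$V$.

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
Define
\[
\theta:=\inf_G\frac{I(G)}{\vol(G)^{1/p}},
\]
where $G$ ranges over the bounded convex subsets of $V$ with positive volume.
If $x,x'\in G$, then Lemma~\ref{lem:measure} gives
\[
I(G)\geqslant I([x,x'])=\tfrac12\|x-x'\|_\nu.
\]
Since $\|\cdot\|_\nu$ is a norm on $V$ and $\vol(G)^{1/p}\leqslant\diam G$,
it follows that $\theta>0$.

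Fix $\lambda$ with $1<\lambda<\abs{\det M}/c_n$. Replacing a convex set of
positive volume by its interior in $V$ changes neither $I$ nor its volume. We
can therefore choose a convex domain $G\subset V$ such that
\[
I(G)<\theta\bigl(\lambda\vol(G)\bigr)^{1/p}.
\]
Write $E_j^V$ for the sets~\eqref{eq:Ej} formed in $V$ with the vectors
$\pi u_j$. By Theorem~\ref{thm:volume} and~\eqref{eq:quotient}, there exist
$s>0$ and $b\leqslant(n+1)s$ such that the section of $E_N^V(M_VG,s)$ at
height $b$ has volume greater than $\lambda\vol(G)$. This section is open and
convex, so it contains a compact convex set $G'$ with
$\vol(G')\geqslant\lambda\vol(G)$. By the definition of $\theta$,
\begin{equation}\label{eq:gain}
I(G')\geqslant\theta\bigl(\lambda\vol(G)\bigr)^{1/p}>I(G).
\end{equation}

It remains to lift this pair to $\R^d$. For $R>0$, consider the convex domain
\[
K_R:=G+\{y\in Y:\abs y<R\}.
\]
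Since $MY=Y$, the sets $MK_R$ increase to $\pi^{-1}(M_VG)$ as $R\to\infty$.
The definition of the ray transform gives, by induction on $j$,
\[
E_j\bigl(\pi^{-1}(M_VG),s\bigr)
=\{(x,y):(\pi x,y)\in E_j^V(M_VG,s)\}.
\]
For $j=N$, this set contains the compact set $G'\times\{b\}$. By
Lemma~\ref{lem:ray}(2), it is also the increasing union of the open sets
$E_N(MK_R,s)$. Hence $(MK_R,G')$ is admissible for large $R$. Since
$I(K_R)=I(G)$, inequality~\eqref{eq:gain}
contradicts~\eqref{eq:obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covering}]
Proposition~\ref{prop:positive} gives an admissible pair $(MK,K')$, with some
step $s$, such that $h_K<h_{K'}$. Together with
Lemma~\ref{lem:admissible}(1), this yields
\[
\overline K\subset K'\subset MK+sD_n.
\]
The domain $s^{-1}K$ has the required property.
\end{proof}

\section{Interior points and direct consequences}\label{sec:consequences}

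We return to the attractors. The main theorems now follow from the covering
criterion of Section~\ref{sec:covering}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sums}]
Suppose that $\abs{\det M}>c_n$. By Theorem~\ref{thm:covering} and
Lemma~\ref{lem:criterion}, the set $A_n=A(M,D_n)$ contains a convex domain
$K$. Let $x=\sum_{k\geqslant0}M^ka_k$ with $a_k\in D_n$. The open sets
\[
\sum_{k<m}M^ka_k+M^mK
\]
lie in $A_n$ and converge to $\{x\}$ as $m\to\infty$. Hence $A_n$ is the
closure of its interior. Since $c_1=8/9$, this proves
Theorem~\ref{thm:main}. The inequality $(n+1)(n+3)<(n+2)^2$ gives
$c_n<4/(n+3)$, and therefore the second assertion of
Theorem~\ref{thm:sums}.

If $D$ has two elements, then $D_n$ has $n+1$ elements. From $A_n=MA_n+D_n$
we obtain
\[
\vol(A_n)\leqslant(n+1)\abs{\det M}\vol(A_n),
\]
which proves the last assertion.
\end{proof}

Because Theorem~\ref{thm:covering} covers a compact set by open sets, the
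interior points persist under perturbation. The perturbed maps need not have
a common linear part.

\begin{corollary}\label{cor:stable}
Under the hypotheses of Theorem~\ref{thm:main}, there exist a convex domain
$K$ and $\varepsilon>0$ with the following property. If
$\|M_a-M\|<\varepsilon$ and $\abs{b_a-a}<\varepsilon$ for every $a\in D$,
then the attractor of the maps $g_a(x)=M_ax+b_a$ contains $K$.
\end{corollary}

\begin{proof}
Take $K$ from Theorem~\ref{thm:covering} with $n=1$. The continuous function
\[
x\longmapsto\max_{a\in D}\operatorname{dist}\bigl(M^{-1}(x-a),\R^d\setminus K\bigr)
\]
has a positive minimum on $\overline K$. Thus, for small $\varepsilon$, every
$x\in\overline K$ satisfies $g_a^{-1}(x)\in K$ for some $a$. For small
$\varepsilon$, the maps $g_a$ are also contractions for a common norm, so
Lemma~\ref{lem:criterion} applies.
\end{proof}

For the systems of Example~\ref{ex:blocks}, Theorem~\ref{thm:main} becomes an
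interpolation statement for power series with disjoint supports.

\begin{corollary}\label{cor:series}
Let $P_1,\ldots,P_N$ be nonconstant monic real polynomials with all their
roots in the open unit disk, and suppose that
$\abs{P_1(0)\cdots P_N(0)}>8/9$. Then there is a non-empty open set of tuples
$(R_1,\ldots,R_N)$ of real polynomials, with $\deg R_j<\deg P_j$, for each of
which one can find pairwise disjoint sets $S_1,\ldots,S_N\subset\N_0$ such
that the functions
\[
\frac1{P_j(z)}\Bigl(\sum_{k\in S_j}z^k-R_j(z)\Bigr)
\qquad(1\leqslant j\leqslant N)
\]
are holomorphic in the unit disk.
\end{corollary}

\begin{proof}
In Example~\ref{ex:blocks}, let $M_j$ be multiplication by $z$ on
$\R[z]/(P_j)$, and let $u_j$ be the class of $1$. Then
$\abs{\det M}=\prod_j\abs{P_j(0)}$, so Theorem~\ref{thm:main} applies. The
identity $\sum_{k\in S_j}M_j^ku_j=R_j$ says that the power series agrees with
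$R_j$ at each root of $P_j$, to the order of that root.
\end{proof}

All the statements announced in the introduction have now been reduced to
Theorem~\ref{thm:volume}, which we prove next.

\section{Proof of the volume theorem}\label{sec:volume}

We work in the setting of Section~\ref{sec:ray}. On $V\times(0,\infty)$ we
use the measure
\[
d\mu(x,y):=e^{-y}\,dx\,dy,
\]
so that $\mu(L\times(0,\infty))=\vol(L)$. All the sets below will lie in a
region of the form
\[
\Omega_R:=\{(x,y):\ y>0,\ \abs x\leqslant R(1+y)\},
\]
on which $1$ and $y$ are $\mu$-integrable. We also put
\[
\kappa(m):=\frac{e^{m-1}}m\qquad(m>0).
\]
Thus $\kappa(m)\geqslant1$, with equality at $m=1$.

The proof has three stages. We first show that a ray transform multiplies the
mass by at least a value of $\kappa$, provided that its step is not too
large. We then follow the whole construction continuously in two parameters.
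Finally, we choose these parameters so that one step is suitable for all the
directions at once.

\subsection{The gain in one direction}

The starting point is a standard entropy bound for the value of a log-concave
density at its mean; compare~\cite{Fradelizi}. We include the proof.

\begin{lemma}\label{lem:mean}
Let $g:(0,\infty)\to[0,\infty)$ be log-concave. Suppose that
\[
Z:=\int_0^\infty g(r)e^{-r}\,dr
\qquad\text{and}\qquad
m:=\frac1Z\int_0^\infty rg(r)e^{-r}\,dr
\]
are finite and positive. Then $g(m)\geqslant\kappa(m)Z$.
\end{lemma}

\begin{proof}
The function $f(r):=g(r)e^{-r}/Z$ is a log-concave probability density. Its
mean $m$ is an interior point of the interval $\{f>0\}$. Hence there is
$\gamma\in\R$ with $\log f(r)\leqslant\log f(m)+\gamma(r-m)$ on that
interval. Put $\phi(r):=m^{-1}e^{-r/m}$. With the convention $0\log0=0$, we
have, for all $r>0$,
\[
f(r)-\phi(r)\leqslant f(r)\log\frac{f(r)}{\phi(r)}
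\leqslant f(r)\Bigl(\log f(m)+\gamma(r-m)+\frac rm+\log m\Bigr).
\]
Integration gives $0\leqslant\log f(m)+1+\log m$. Thus $f(m)\geqslant1/(em)$,
which is the assertion.
\end{proof}

Let $E\subset\Omega_R$ be non-empty, open, and convex, and let $w=(v,1)$ with
$\abs v\leqslant R$. Since $\Omega_R+\rho w\subset\Omega_R$ for
$\rho\geqslant0$, every $T_{w,r}E$ lies in $\Omega_R$. The \emph{depth} of a
point $z\in E$ is
\[
\tau(z):=\sup\{r\geqslant0:z-rw\in E\}.
\]
It is positive and at most the height of $z$. We define the \emph{mean depth}
by
\begin{equation}\label{eq:depth}
m(E,w):=\frac1{\mu(E)}\int_E\tau\,d\mu
=\frac1{\mu(E)}\int\!\!\int_0^\infty\one_E(z)\one_E(z-rw)\,dr\,d\mu(z).
\end{equation}

\begin{lemma}\label{lem:one-direction}
If $0<r\leqslant m(E,w)$, then
\[
\mu(T_{w,r}E)\geqslant\kappa\bigl(m(E,w)\bigr)\mu(E).
\]
In particular, $T_{w,r}E$ is non-empty.
\end{lemma}

\begin{proof}
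Put $g(r):=\mu(T_{w,r}E)\leqslant\mu(\Omega_R)$ for $r>0$. The shear
$(x,y)\mapsto(x-yv,y)$ preserves $\mu$ and sends $w$ to $(0,1)$. In the new
coordinates,
\[
E=\{(x,y):\ x\in U,\ \alpha(x)<y<\beta(x)\},
\]
where $U$ is open and convex, $\alpha\geqslant0$ is convex, and $\beta$ is
concave, possibly infinite. The depth is $y-\alpha(x)$, and
\[
T_{w,r}E=\{(x,y):\ x\in U,\ \beta(x)-\alpha(x)>r,\ y>\alpha(x)\}.
\]
Consequently,
\[
g(r)=\int_Ue^{-\alpha(x)}\one_{\{r<\beta(x)-\alpha(x)\}}\,dx.
\]
This function is non-increasing. The integrand is log-concave in $(x,r)$, so
$g$ is log-concave by Pr\'ekopa's theorem. The substitution $y=\alpha(x)+r$
gives
\[
\mu(E)=\int_0^\infty g(r)e^{-r}\,dr,
\qquad
\int_E\tau\,d\mu=\int_0^\infty rg(r)e^{-r}\,dr.
\]
With $m=m(E,w)$, Lemma~\ref{lem:mean} now yields
$g(r)\geqslant g(m)\geqslant\kappa(m)\mu(E)$ for $r\leqslant m$.
\end{proof}

\subsection{A continuous family of constructions}

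Fix a convex domain $L\subset V$, and let $i$ be the least index with
$u_i\neq0$. Put $q:=n+1$. Choose $\sigma_1$ and then $R$ so that
\begin{equation}\label{eq:sigma1}
\sigma_1>\frac{q\diam L}{\abs{u_i}},\qquad
R\geqslant\sup_{x\in L}\abs x,\qquad
R\geqslant\sigma_1\max_j\abs{u_j}.
\end{equation}
For $0\leqslant\sigma\leqslant\sigma_1$ and $t>0$, set
$w_j^\sigma:=(\sigma u_j,1)$ and $F_0:=L\times(0,\infty)$. Define
successively
\[
m_j:=m(F_{j-1},w_j^\sigma),\qquad
F_j:=T_{w_j^\sigma,\min\{t,m_j\}}F_{j-1}
\qquad(1\leqslant j\leqslant N).
\]
The step is truncated so that Lemma~\ref{lem:one-direction} always applies.
In particular, every $F_j$ is a non-empty open convex subset of $\Omega_R$.
Let
\[
m_*:=\frac1{\mu(F_N)}\int_{F_N}y\,d\mu(x,y)
\]
be the mean height of the last set. The volume of the section of $F_N$ at
height $y$ is a log-concave function of $y$, again by Pr\'ekopa's theorem.
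Applying Lemma~\ref{lem:mean} to this function, and then
Lemma~\ref{lem:one-direction} $N$ times, we obtain
\begin{equation}\label{eq:product}
\vol\{x:(x,m_*)\in F_N\}
\geqslant\kappa(m_*)\mu(F_N)
\geqslant\kappa(m_*)\prod_{j=1}^N\kappa(m_j)\,\vol(L).
\end{equation}

\begin{lemma}\label{lem:continuity}
The numbers $m_1,\ldots,m_N,m_*$ are continuous functions of $(\sigma,t)$.
They all equal $1$ when $\sigma=0$, and $m_i<1/q$ when $\sigma=\sigma_1$.
\end{lemma}

\begin{proof}
For non-empty open convex subsets of $\Omega_R$, write $E^k\to E$ if the
following two conditions hold:
\begin{enumerate}
\item[(a)] each compact subset of $E$ lies in $E^k$ for all large $k$;
\item[(b)] if $z_k\in E^k$ and $z_k\to z$ along a subsequence, then
$z\in\overline E$.
\end{enumerate}
These conditions imply that $\one_{E^k}(z_k)\to\one_E(z)$ whenever $z_k\to z$
and $z\notin\partial E$. The boundary of a convex set is null. By dominated
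convergence, the mass and mean height of $E^k$ therefore converge to those of
$E$. If also $w^k=(v^k,1)\to w$, then $m(E^k,w^k)\to m(E,w)$. Indeed, the
integrand in~\eqref{eq:depth} converges almost everywhere, and at $z=(x,y)$
it is bounded by $\one_{\Omega_R}(z)\one_{\{r<y\}}$.

Suppose in addition that $r_k\to r>0$, and that $T_{w,r}E$ and the sets
$T_{w^k,r_k}E^k$ are non-empty. We claim that
\begin{equation}\label{eq:convergence}
T_{w^k,r_k}E^k\to T_{w,r}E.
\end{equation}
For~(a), let $z=p+\rho w$ with $p,p+rw\in E$ and $\rho\geqslant0$. For $z'$
near $z$ and $k$ large, the points $z'-\rho w^k$ and $z'-\rho w^k+r_kw^k$ lie
in a fixed compact subset of $E$, and hence in $E^k$. Thus a neighborhood of
$z$ lies in $T_{w^k,r_k}E^k$ for all large $k$, and (a) follows by
compactness.

For~(b), let $z_k=p_k+\rho_kw^k\to z$, with $p_k,p_k+r_kw^k\in E^k$ and
$\rho_k\geqslant0$. Since $p_k$ has positive height, $\rho_k$ is bounded.
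Along a subsequence, $\rho_k\to\rho$ and
$p_k\to p\in\overline E\cap(\overline E-rw)$. The open convex sets $E$ and
$E-rw$ meet, so the intersection of their closures is the closure of their
intersection. Hence $z=p+\rho w$ lies in the closure of $T_{w,r}E$. This
proves~\eqref{eq:convergence}. Induction on $j$ now gives the continuity of
every $m_j$ and $F_j$, and then that of $m_*$.

Finally, a ray transform in the direction $(0,1)$ leaves $F_0$ unchanged, and
the mean depth of $F_0$ in this direction is its mean height, namely $1$.
This settles the case $\sigma=0$. It also shows that $F_{i-1}=F_0$ for every
$\sigma$. The depth in $F_0$ along $w_i^{\sigma_1}$ is at most
$\diam L/(\sigma_1\abs{u_i})$, which is less than $1/q$
by~\eqref{eq:sigma1}.
\end{proof}

\subsection{The choice of parameters}

We need $t\leqslant m_j$ for every $j$, so that no step is truncated, and
$m_*\leqslant qt$, so that the section is low enough. To obtain a gain
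in~\eqref{eq:product}, we make these inequalities as tight as possible.

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
The function
\[
\kappa(t)\kappa(qt)=\frac{e^{(q+1)t-2}}{qt^2}\qquad(t>0)
\]
attains its minimum only at $t=2/(q+1)$, which lies strictly between $1/q$
and $1$. By~\eqref{eq:cn}, this gives
\begin{equation}\label{eq:minimum}
\kappa(t)\kappa(qt)\geqslant\frac{(q+1)^2}{4q}=c_n^{-1}.
\end{equation}
The inequality is strict at $t=1/q$ and at $t=1$, so $\kappa(1/q)$ and
$\kappa(q)$ both exceed $c_n^{-1}$. We can therefore choose $1/q<t_0<t_1<1$
with
\begin{equation}\label{eq:endpoints}
\kappa(t_0)\geqslant c_n^{-1},\qquad\kappa(qt_1)\geqslant c_n^{-1}.
\end{equation}

On the rectangle $[0,\sigma_1]\times[t_0,t_1]$, consider the continuous
functions
\[
P:=\min_jm_j-t,\qquad Q:=qt-m_*.
\]
By Lemma~\ref{lem:continuity}, both are positive when $\sigma=0$, and $P<0$
when $\sigma=\sigma_1$. Let $\Pi$ be the nearest-point projection of $\R^2$
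onto the rectangle. By Brouwer's theorem, the map
\[
(\sigma,t)\longmapsto\Pi\bigl(\sigma+\min\{P,Q\},\ t+P-Q\bigr)
\]
has a fixed point $(\sigma,t)$.

At this point, $\min\{P,Q\}>0$ would force $\sigma=\sigma_1$, and
$\min\{P,Q\}<0$ would force $\sigma=0$. Both contradict the signs just
recorded. Hence
\[
\min\{P,Q\}=0\qquad\text{and}\qquad\sigma>0.
\]
The second coordinate of the fixed point leaves three possibilities.
\begin{enumerate}
\item If $P=Q=0$, then $m_j=t$ for some $j$, and $m_*=qt$.
\item If $P>Q=0$, then $t=t_1$ and $m_*=qt_1$.
\item If $Q>P=0$, then $t=t_0$ and $m_j=t_0$ for some $j$.
\end{enumerate}
Every value of $\kappa$ is at least $1$. Using~\eqref{eq:minimum} in the
first case and~\eqref{eq:endpoints} in the other two, we deduce
from~\eqref{eq:product} that
\[
\vol\{x:(x,m_*)\in F_N\}\geqslant c_n^{-1}\vol(L).
\]

Since $P\geqslant0$, all the transforms defining $F_N$ have step $t$. The
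linear map $(x,y)\mapsto(x,\sigma y)$ preserves $F_0$ and sends $w_j^\sigma$
to $\sigma w_j$. It therefore sends $F_N$ onto $E_N(L,s)$, where
$s:=\sigma t$. The section of $F_N$ at height $m_*$ becomes the section of
$E_N(L,s)$ at height $b:=\sigma m_*$, and these are the same subset of $V$.
Finally, $Q\geqslant0$ gives $b\leqslant\sigma qt=(n+1)s$.
\end{proof}

This proves Theorem~\ref{thm:volume}, and with it Theorems~\ref{thm:main},
\ref{thm:sums}, and~\ref{thm:covering}.

\section{Outlook and open problems}\label{sec:outlook}

The argument has two independent parts. The volume theorem concerns only a
convex set and a list of vectors, while the separation argument uses the
matrix only through its invariant subspaces and their determinants. Each part
leaves a natural question.

\subsection{The optimal thresholds}

Let $c_n^*$ be the infimum of the numbers $c$ such that $A_n$ has non-empty
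interior for every non-degenerate pair $(M,D)$, in every dimension, with
$\abs{\det M}>c$. Theorem~\ref{thm:sums} gives
\[
\frac1{n+1}\leqslant c_n^*\leqslant\frac{4(n+1)}{(n+2)^2}.
\]
We do not expect the upper bound to be exact, since we kept at most two of
the factors $\kappa$ in~\eqref{eq:product}.

\begin{problem}
Determine $c_1^*$ and the asymptotic behavior of $nc_n^*$. Are these
thresholds unchanged if only two-element digit sets are allowed?
\end{problem}

\subsection{Different linear parts}

Corollary~\ref{cor:stable} reaches systems whose linear parts are close to a
common matrix, but the permitted distance depends on the system. When the
linear parts differ substantially, the images of a convex set are no longer
translates of one another, and the ray transform does not apply. Commuting
matrices form the first case to consider.

\begin{problem}
Is there an absolute constant $c<1$ with the following property? If the
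contractions $x\mapsto M_ax+b_a$ have pairwise commuting linear parts with
$\abs{\det M_a}>c$, and if their attractor lies in no hyperplane, then the
attractor has non-empty interior.
\end{problem}

\end{document}
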